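\documentclass{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\crys}{\mathrm{crys}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Degeneration of the slope spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the page at which the slope spectral sequence of a
Mazur--Ogus variety degenerates, by an inclusion of lattices in its
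$F$-crystals. The inclusion is necessary for every smooth proper
variety, so a gap between Hodge and Newton slopes forces long
differentials. For an abelian variety with Newton slopes $\lambda_l$,
put $v=\sum\lambda_l(1-\lambda_l)$. The longest differential has length
between $\lfloor v\rfloor$ and $2v$, the lower bound is attained in
every isogeny class, and degeneration at $E_2$ is equivalent to $v<2$.
In each dimension and characteristic we list the differentials that can
be nonzero. Finally, we compute the Harder--Narasimhan filtration of the
diagonal dominoes of a Mazur--Ogus variety by minimizing an energy on
lattices. For a nonordinary abelian variety the least slope recovers the
$a$-number, and every positive rational slope occurs on an abelian
variety.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, and write
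$W$ for its Witt ring and $\sigma$ for the Frobenius of $W$. The subject
of this paper is the page at which the slope spectral sequence
\[
 E_1^{a,b}=H^b(X,W\Omega^a_X)\ \Longrightarrow\ H^{a+b}_{\crys}(X/W)
\]
of a smooth proper variety $X/k$ degenerates. Let $r(X)$ be the largest
$r$ with $d_r\ne0$, and put $r(X)=0$ if there is none. Degeneration then
occurs at $E_{r(X)+1}$ and no earlier.

Degeneration at the first page is well understood. All differentials are
torsion \cite{Ill79}. They vanish exactly when the $E_1$-terms are
finitely generated, and otherwise they are supported on the dominoes of
Illusie--Raynaud \cite{IR83}. An abelian $g$-fold has $r=0$ exactly when
its $p$-rank is at least $g-1$ \cite[Corollary~6.3.16]{Ill83}.

Much less is known about the later pages. Ekedahl proved that $r\ge2$
for supersingular abelian fourfolds \cite{Eke84}. Zhang recently
introduced a Harder--Narasimhan theory for Ekedahl's diagonal dominoes,
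computed the middle diagonal dominoes of the superspecial threefold and
fourfold, and deduced the superspecial case of this theorem
\cite{ZhaHN}. Recall that $X$ is \emph{Mazur--Ogus} if its crystalline
cohomology has no torsion and its Hodge--de Rham spectral sequence
degenerates at $E_1$. In that case the $F$-crystals determine de
Rham--Witt cohomology through a derived equivalence \cite{Eke86}. Our
first result reads $r(X)$ directly from them. For an $F$-crystal
$(H,\varphi)$ put
\[
 P^iH:=\{x\in H:\varphi^s(x)\in p^{is}H\text{ for all }s\ge0\}.
\]

\medskip
\noindent\textbf{Theorem A} (The degeneration criterion:
Theorem~\ref{thm:criterion} and Corollary~\ref{cor:gap})\textbf{.}
\emph{Let $X/k$ be smooth and proper, and let $r\ge0$. If $r(X)\le r$,
then every $H=H^n_{\crys}(X/W)/\mathrm{tors}$ satisfies
\[
 p^{i+r}H\subseteq\varphi(H)+p^iP^iH\qquad\text{for all }i\ge0.
\]
If $X$ is Mazur--Ogus, the converse holds. For arbitrary $X$, if
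$a_1\le\dots\le a_h$ and $\lambda_1\le\dots\le\lambda_h$ are the Hodge
and Newton slopes of $H$, then
$r(X^m)\ge\lfloor m(a_l-\lambda_l)\rfloor$ for all $l$ and all $m\ge1$.}

\medskip
Long differentials are therefore common. As soon as one Hodge polygon of
$X$ differs from the Newton polygon, $r(X^m)$ grows linearly with $m$.

For an abelian variety $A$ of dimension $g$, let
$\lambda_1,\dots,\lambda_{2g}$ be the Newton slopes of
$H^1_{\crys}(A/W)$, and put
\[
 v(A):=\sum_l\lambda_l(1-\lambda_l),\qquad
 \delta(A):=\sum_l\min(\lambda_l,1-\lambda_l).
\]
The number $\delta(A)$ is an integer, and $v(A)\le\delta(A)\le2v(A)$.

\medskip
\noindent\textbf{Theorem B} (Abelian varieties:
Theorems~\ref{thm:lower}, \ref{thm:upper} and~\ref{thm:E2})\textbf{.}
\begin{enumerate}
\item[(i)] \emph{Every nonordinary abelian variety satisfies
$\lfloor v(A)\rfloor\le r(A)\le\delta(A)-1$.}
\item[(ii)] \emph{If $A[p^\infty]$ is minimal in the sense of Oort, then
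$r(A)=\lfloor v(A)\rfloor$. Hence $\lfloor v(A)\rfloor$ is the least
value of $r$ on the isogeny class of any $A$.}
\item[(iii)] \emph{The slope spectral sequence of $A$ degenerates at
$E_1$ if and only if $v(A)<1$, and at $E_2$ if and only if $v(A)<2$.}
\end{enumerate}

\medskip
The first half of (iii) is Illusie's criterion. For a supersingular
$g$-fold, (i) gives $r(A)\ge\lfloor g/2\rfloor$, and the case $g=4$ is
Ekedahl's theorem. We do not give a closed formula for $r(A)$ for every
$A$. There is none in terms of the Newton polygon alone, because $r$ is
not an isogeny invariant (Example~\ref{ex:nine}).

The criterion also shows which differentials can be nonzero in a given
dimension.

\medskip
\noindent\textbf{Theorem C} (Theorem~\ref{thm:range})\textbf{.}
\emph{Let $N,r\ge1$. There is a smooth proper variety of dimension $N$
over $k$ on which $d_r\colon E_r^{a,b}\to E_r^{a+r,b-r+1}$ is nonzero if
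and only if
\[
 0\le a\le N-r-1\qquad\text{and}\qquad r+1\le b\le N.
\]
It can be taken to be the product of a Fermat hypersurface and ordinary
elliptic curves. In particular the largest value of $r(X)$ in dimension
$N$ is $N-1$.}

\medskip
We then turn to the dominoes themselves. Let $X$ be Mazur--Ogus, let
$H=H^n_{\crys}(X/W)$, and let $D_n$ be the diagonal domino of $X$ in
degree $n$. Its $F$-gauge is a quotient of the Nygaard $F$-gauge
$\cN(H)$ (Section~\ref{subsec:energy}). Define the \emph{energy}
$\cE(H')$ of a lattice $H'\subseteq H$ as half the sum of the squares of
its Hodge slopes.

\medskip
\noindent\textbf{Theorem D} (The Harder--Narasimhan filtration:
Theorems~\ref{thm:energy} and~\ref{thm:anumber})\textbf{.}
\begin{enumerate}
\item[(i)] \emph{For $\mu>0$, the function
$H'\mapsto\ell_W(H/H')+\mu\,\cE(H')$ has a largest minimizer
$H^{\ge\mu}$ and a smallest minimizer $H^{>\mu}$. The Harder--Narasimhan
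factor of $D_n$ of slope $\mu$ has $F$-gauge
$\cN(H^{\ge\mu})/\cN(H^{>\mu})$.}
\item[(ii)] \emph{If $A$ is a nonordinary abelian variety and
$\mu_{\min}(A)\in\mathbb Q_{>0}\cup\{\infty\}$ is the least slope of its
diagonal dominoes, then its $a$-number is
$1+\lfloor1/\mu_{\min}(A)\rfloor$.}
\item[(iii)] \emph{Every positive rational number is a slope of a
diagonal domino of an abelian variety.}
\end{enumerate}

\medskip
The final section carries out both computations for the superspecial
abelian variety of any dimension. It gives the length of the image of
every higher differential and all Harder--Narasimhan factors in all
degrees.

Our starting point is the description of $W\Omega^{\ge i}$ by an
infinite chain of Nygaard complexes. It goes back to Nygaard's work on
powers of Frobenius \cite{Nyg81}, and its modern forms are due to
Andriopoulos \cite{And} and Zhang \cite{ZhaSt}. We include a short proof
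of the version we use. It presents the obstruction to degeneration as a
module of approximate orbits of $p^{-i}\varphi$. The new step is that an
error at any time can be traded for an error at the preceding time, so
that only the first error needs to be tested. For abelian varieties the
test takes place in exterior powers, and we reduce it to estimates in
the Dieudonn\'e module.

Explicit reconstructions of de Rham--Witt cohomology from the crystal
are given in degree two by Zhang \cite{ZhaDom}, and through projective
resolutions by Yang \cite{Yang}. Cheng has shown that the Hodge--de Rham
spectral sequence can have nonzero differentials on any page, using
classifying stacks \cite{Cheng}. Like him, we move a differential to
other positions by multiplying with elliptic curves. Our examples have
degenerate Hodge--de Rham spectral sequence.

\medskip
\noindent\textbf{Notation and conventions.}
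We write $\ell$ for length over $W$ and $x_+$ for $\max(x,0)$. Frobenius
twists of $W$-modules affect neither lengths nor vanishing, and we
suppress them. Dieudonn\'e modules are finite free, and $V$ need not be
topologically nilpotent. HN stands for Harder--Narasimhan.

\section{Preliminaries}

\subsection{Crystals}

A \emph{crystal} is a free $W$-module $H$ of finite rank $h$ with an
injective $\sigma$-linear map $\varphi\colon H\to H[1/p]$. Its
\emph{Hodge slopes} $a_1\le\dots\le a_h$ are the exponents of the
elementary divisors of $\varphi(H)$ with respect to $H$. Its
\emph{Newton slopes} $\lambda_1\le\dots\le\lambda_h$ are those of
$H[1/p]$. Subcrystals are saturated, so quotient crystals are free. We
write $H_{>\lambda}$ and $H_{\ge\lambda}$ for the subcrystals cut out by
the indicated Newton slopes, and we put
\[
 \varphi_i:=p^{-i}\varphi,\qquad
 \cN^iH:=\{x\in H:\varphi_i(x)\in H\}.
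\]
Thus $P^iH$ is the largest $\varphi_i$-stable submodule of $H$.

We use two estimates from \cite[1.4.1 and 1.5.1]{Katz}. The first is
Mazur's inequality: $\sum a_l=\sum\lambda_l$, and
\begin{equation}\label{eq:mazur}
 \sum_l(i-a_l)_+\ \ge\ \sum_l(i-\lambda_l)_+\qquad\text{for all }i.
\end{equation}
The second is Katz's sharp slope estimate. Suppose that
$\varphi(H)\subseteq H$, that exactly $c$ Hodge slopes vanish, and that
all Newton slopes are at least $\lambda\in(0,1]$. Then
\begin{equation}\label{eq:katz}
 \varphi^s(H)\subseteq p^{\lceil(s-c)\lambda\rceil}H
 \qquad\text{for all }s\ge0.
\end{equation}

\begin{definition}[Cyclic crystals]
For a word $w=(w_u)_{u\in\mathbb Z/m}$ of integers, let $C(w)$ have
basis $(e_u)_{u\in\mathbb Z/m}$ with $\varphi(e_u)=p^{w_u}e_{u+1}$.
\end{definition}

The Hodge slopes of $C(w)$ are the letters, and every Newton slope is
their average. Since $k$ is algebraically closed, inserting units in the
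defining relations does not change the isomorphism class.

A \emph{Dieudonn\'e module} is a crystal $M$ with
$pM\subseteq\varphi(M)\subseteq M$. With $V:=p\varphi^{-1}$ we have
\[
 \dim_kM/\varphi M=\sum_l\lambda_l,\qquad
 \ell(M/V^sM)=s\sum_l(1-\lambda_l).
\]
By the snake lemma, $M/\varphi M$ and $M/V^sM$ are exact in $M$. An
abelian variety $A$ is Mazur--Ogus, $M=H^1_{\crys}(A/W)$ is a
Dieudonn\'e module, and $H^n_{\crys}(A/W)=\wedge^nM$.

\begin{lemma}\label{lem:summand}
Every Dieudonn\'e module is a direct summand of $H^1_{\crys}$ of an
abelian variety. Every $C(w)$ with nonnegative letters is a direct
summand of some $H^n_{\crys}$ of an abelian variety.
\end{lemma}

\begin{proof}
The sum of $M$ and its Serre dual has symmetric Newton polygon. Every
such polygon belongs to an abelian variety \cite{Oort00}, and every
isogeny of its $p$-divisible group comes from an isogeny of abelian
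varieties. This proves the first assertion. For the second, choose
$n\ge1$ with all $w_u\le n$. For $1\le t\le n$ let $\epsilon^t_u$ be $1$
if $w_u\ge t$ and $0$ otherwise. The vectors
$e_u\otimes\dots\otimes e_u$ span a direct summand of
$\bigotimes_tC(\epsilon^t)$ isomorphic to $C(w)$. Now apply the
K\"unneth formula.
\end{proof}

\subsection{Filtered complexes}

Let $F^0\supseteq F^1\supseteq\cdots$ be a complex with a finite
filtration, and fix a degree $n$. For $0\le a\le c$ put
\[
 K_c:=\ker\bigl(H^{n+1}(F^c)\to H^{n+1}(F^0)\bigr),\qquad
 K_{c,a}:=\ker(K_c\to K_a).
\]
For $a<c$ write $d^{a\to c}$ for the differential
$E_{c-a}^{a,n-a}\to E_{c-a}^{c,n+1-c}$.

\begin{lemma}\label{lem:ss}
\begin{enumerate}
\item[(i)] The image of $d^{a\to c}$ is isomorphic to
\[
 (K_{c,a}+\im K_{c+1})/(K_{c,a+1}+\im K_{c+1}).
\]
\item[(ii)] For $0\le i\le j$, the image of $K_j\to K_i$ has a finite
filtration whose graded pieces are the images of the $d^{a\to c}$ with
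$a<i$ and $c\ge j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $K_c\to E_1^{c,n+1-c}$ has kernel $\im K_{c+1}$. In the spectral
sequence of an exact couple, the image of $K_{c,a}$ under this map is
the group of boundaries of the differentials of length at most $c-a$.
This gives (i). For (ii), filter by the images of the $K_c$ with
$c\ge j$. The successive quotients are $K_c/(K_{c,i}+\im K_{c+1})$. Since
$K_c=K_{c,0}$, part (i) filters each of them as stated.
\end{proof}

\section{The degeneration criterion}

\subsection{Approximate orbits}

\begin{definition}
For a crystal $H$ and $i\in\mathbb Z$ put
\[
 Q_i(H):=\coker\Bigl(\partial\colon\prod_{s\ge0}\cN^iH\to
 \prod_{s\ge1}H\Bigr),\qquad
 (\partial x)_s=x_s-\varphi_i(x_{s-1}).
\]
For $i\le j$, multiplication by $p^{(j-i)s}$ in position $s$ commutes
with $\partial$ and defines a map $Q_j(H)\to Q_i(H)$.
\end{definition}

An element of $\prod_{s\ge1}H$ prescribes the errors of an approximate
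orbit of $\varphi_i$. It vanishes in $Q_i(H)$ when some orbit with these
errors stays in $H$.

\begin{proposition}\label{prop:orbits}
For $i\le j$, the map $Q_j(H)\to Q_i(H)$ is zero if and only if
\[
 p^jH\subseteq\varphi(H)+p^iP^iH.
\]
In particular $Q_i(H)=0$ for $i\le a_1$ and for $i\ge a_h$.
\end{proposition}

\begin{proof}
Put $r=j-i$. Suppose the map is zero, and let $\eta\in H$. Then
$(p^r\eta,0,0,\dots)=\partial x$ for some $x$. The equations in
positions $s\ge2$ give $x_1\in P^iH$, and the first gives
$p^j\eta=p^ix_1-\varphi(x_0)$.

Conversely, assume the inclusion. We show by induction on $m\ge1$ that,
for every $\eta\in H$, the sequence with $p^{rm}\eta$ in position $m$
and zero elsewhere lies in $\im\partial$. Write
$p^r\eta=z-\varphi_i(y)$ with $z\in P^iH$ and $y\in H$. Then
$y\in\cN^iH$. Put
\[
 x_s=0\ \ (s<m-1),\qquad x_{m-1}=p^{r(m-1)}y,\qquad
 x_s=p^{r(m-1)}\varphi_i^{\,s-m}(z)\ \ (s\ge m).
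\]
The sequence $\partial x$ has $p^{rm}\eta$ in position $m$. If $m>1$ it
also has $p^{r(m-1)}y$ in position $m-1$, and all its other entries
vanish. This proves the claim.

Now let $(\eta_s)_{s\ge1}$ be arbitrary. For $x_0\in H$ define
$x_s\in H[1/p]$ by $x_s=\varphi_i(x_{s-1})+p^{rs}\eta_s$, and let $Z_m$
be the set of $x_0$ for which $x_1,\dots,x_m$ lie in $H$. By the claim,
applied to the first $m$ entries, $Z_m$ is nonempty. It is a coset of a
submodule of $H$, and $Z_{m+1}\subseteq Z_m$. A finitely generated
$W$-module is linearly compact, so the $Z_m$ have a common element. The
resulting $x$ lies in $\prod\cN^iH$ and satisfies
$\partial x=(p^{rs}\eta_s)_s$.

For the last assertion take $j=i$. If $i\le a_1$ then $P^iH=H$, and if
$i\ge a_h$ then $p^iH\subseteq\varphi(H)$.
\end{proof}

\subsection{Comparison with the slope filtration}

Let $X/k$ be smooth and proper. The crystalline Frobenius is induced by
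the endomorphism $\varphi$ of $W\Omega^\bullet$ that equals $p^aF$ in
degree $a$. For $i\ge0$, the Nygaard subcomplex $\cN^iW\Omega^\bullet$
has the term $p^{i-1-a}VW\Omega^a$ in degree $a<i$ and the term
$W\Omega^a$ in degree $a\ge i$. It carries a map of complexes
$\varphi_i=p^{-i}\varphi$ to $W\Omega^\bullet$.

\begin{lemma}[{cf.\ \cite{Nyg81,And,ZhaSt}}]\label{lem:resolution}
On sections over an affine open subset of $X$, the sequence of complexes
\[
 0\longrightarrow W\Omega^{\ge i}
 \xrightarrow{\ x\mapsto(\varphi_i^sx)_s\ }
 \prod_{s\ge0}\cN^iW\Omega^\bullet
 \xrightarrow{\ \partial\ }\prod_{s\ge1}W\Omega^\bullet
 \longrightarrow0
\]
is exact. For $j\ge i$, the inclusion
$W\Omega^{\ge j}\subseteq W\Omega^{\ge i}$ extends to a map of these
sequences given by $p^{(j-i)s}$ in position $s$.
\end{lemma}

\begin{proof}
In degree $a\ge i$, the equation $\partial x=\eta$ has exactly one
solution for each choice of $x_0$. In degree $a<i$, put $T=p^{i-1-a}V$,
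so that $\varphi_iT=1$, and write $x_s=Ty_s$. The equations become
$Ty_s-y_{s-1}=\eta_s$. The image of $T^m$ vanishes in $W_m\Omega^a$, and
$W\Omega^a=\varprojlim W_m\Omega^a$. So they have the unique solution
$y_{s-1}=-\sum_{m\ge0}T^m\eta_{s+m}$. The last assertion follows from
$\varphi_i=p^{j-i}\varphi_j$.
\end{proof}

Fix $n$, put $H=H^n_{\crys}(X/W)/\mathrm{tors}$, and let $K_\bullet$ be
the system of Lemma~\ref{lem:ss} for the filtration by the
$R\Gamma(X,W\Omega^{\ge i})$.

\begin{proposition}\label{prop:comparison}
The system $(Q_i(H))_{i\ge0}$ is a quotient of a subsystem of
$K_\bullet$. If $X$ is Mazur--Ogus, it is isomorphic to $K_\bullet$.
\end{proposition}

\begin{proof}
The sheaves $W\Omega^a$ have no higher cohomology on affine opens, and
each term of a Nygaard complex is isomorphic to one of them. Take \v Cech
complexes for a finite affine cover in Lemma~\ref{lem:resolution}. The
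long exact sequence identifies
\[
 \widetilde Q_i:=\coker\Bigl(\prod_{s\ge0}H^n(\cN^iW\Omega^\bullet)
 \xrightarrow{\partial}\prod_{s\ge1}H^n_{\crys}(X/W)\Bigr)
\]
with the kernel of
$H^{n+1}(W\Omega^{\ge i})\to\prod_sH^{n+1}(\cN^iW\Omega^\bullet)$,
compatibly with the transition maps. The map from
$H^{n+1}(W\Omega^{\ge i})$ to crystalline cohomology factors through
position $0$, so $\widetilde Q_i\subseteq K_i$. The image of
$H^n(\cN^iW\Omega^\bullet)$ in $H$ lies in $\cN^iH$, so $\widetilde Q_i$
maps onto $Q_i(H)$.

If $X$ is Mazur--Ogus, then $H^m(\cN^iW\Omega^\bullet)$ maps
isomorphically onto $\cN^iH^m_{\crys}(X/W)$ for every $m$ (see
\cite[III.4]{Eke86} or \cite[Lemma~5.3 and Proposition~5.5]{ZhaHN}). The
case $m=n$ gives $\widetilde Q_i=Q_i(H)$. An element of $K_i$ has an
image $(x_s)$ in $\prod_s\cN^iH^{n+1}_{\crys}(X/W)$ with $x_0=0$ and
$x_s=\varphi_i(x_{s-1})$. This image is zero, so $K_i=\widetilde Q_i$.
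\end{proof}

\begin{theorem}[Degeneration criterion]\label{thm:criterion}
Let $0\le i\le j$. If all differentials $d^{a\to c}$ leaving total
degree $n$ with $a<i$ and $c\ge j$ vanish, then
$p^jH\subseteq\varphi(H)+p^iP^iH$. If $X$ is Mazur--Ogus, the converse
holds.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ss}(ii), these differentials vanish exactly when
$K_j\to K_i$ is zero. Apply Propositions~\ref{prop:comparison}
and~\ref{prop:orbits}.
\end{proof}

A pair $a<c$ satisfies $a<i$ and $c\ge i+r$ for some $i$ exactly when
$c-a>r$. This proves the first two assertions of Theorem~A.

\subsection{Hodge slopes against Newton slopes}

\begin{lemma}\label{lem:lowslopes}
If all Newton slopes of a crystal $H$ are at most $i$, then
$p^iP^iH\subseteq\varphi(H)$.
\end{lemma}

\begin{proof}
The slopes of $\varphi_i$ on $P^iH$ are nonpositive by hypothesis, and
nonnegative because $P^iH$ is a finitely generated stable module. So the
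determinant of $\varphi_i$ on $P^iH$ is a unit, and
$P^iH=\varphi_i(P^iH)$.
\end{proof}

\begin{corollary}\label{cor:gap}
Let $X$ be smooth and proper, and let
$H=H^n_{\crys}(X/W)/\mathrm{tors}$.
\begin{enumerate}
\item[(i)] If a quotient crystal $\overline H$ of $H$ has a Hodge slope
at least $a\in\mathbb Z$ and all Newton slopes at most $\lambda$, then
$r(X)\ge\lfloor a-\lambda\rfloor$.
\item[(ii)] For all $l$ and all $m\ge1$, one has
$r(X^m)\ge\lfloor m(a_l-\lambda_l)\rfloor$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), put $i=\lceil\lambda\rceil$ and $r=r(X)$. The inclusion of
Theorem~\ref{thm:criterion} passes to $\overline H$, and
Lemma~\ref{lem:lowslopes} turns it into
$p^{i+r}\overline H\subseteq\varphi(\overline H)$. So $i+r\ge a$.

For (ii), take $\overline H=H/H_{>\lambda_l}$. The kernel of
$H/\varphi H\to\overline H/\varphi\overline H$ is generated by $h-l$
elements. If $p^c$ kills the target, then $p^c(H/\varphi H)$ is also
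generated by $h-l$ elements, which forces $c\ge a_l$. So $\overline H$
has a Hodge slope at least $a_l$. By the K\"unneth formula
$\overline H^{\otimes m}$ is a quotient of
$H^{mn}_{\crys}(X^m/W)/\mathrm{tors}$, and (i) applies to it.
\end{proof}

\section{Abelian varieties}

In this section $A$ is an abelian variety of dimension $g$ and
$M=H^1_{\crys}(A/W)$.

\subsection{The lower bound}

\begin{theorem}\label{thm:lower}
One has $r(A)\ge\lfloor v(A)\rfloor$.
\end{theorem}

\begin{proof}
Filter the dual of the $g$-dimensional space $M/\varphi M$ by the
subspaces of forms vanishing on $M_{>\lambda}$. The subspace indexed by
$\lambda$ has dimension $\sum_{\lambda_l\le\lambda}\lambda_l$. Choose a
basis adapted to this filtration, and let $\nu_t$ be the index at which
the $t$-th basis vector first appears. Lift that vector to a linear form
$\xi_t\colon M\to W$ vanishing on $M_{>\nu_t}$. A slope $\lambda$ of
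multiplicity $m$ occurs $\lambda m$ times among the $\nu_t$, so
\[
 \nu:=\sum_t\nu_t=\sum_l\lambda_l^2=g-v(A).
\]

Consider $\xi=\xi_1\wedge\dots\wedge\xi_g$ on $H=\wedge^gM$. It is
surjective because the $\xi_t$ are independent modulo $p$, and
$\xi(\varphi H)\subseteq p^gW$ because $\xi_t(\varphi M)\subseteq pW$.
Let $x_1,\dots,x_g$ lie in isoclinic components of $M[1/p]$ whose slopes
have sum greater than $\nu$. Then every term of $\det(\xi_t(x_u))$ has a
zero factor. Hence $\xi$ factors through $H/H_{>\nu}$, and this quotient
has a Hodge slope at least $g$. Apply Corollary~\ref{cor:gap}(i).
\end{proof}

\subsection{Upper bounds}

\begin{definition}[Frames]
A \emph{frame} of a Dieudonn\'e module $M$ is a family $f_1,\dots,f_d$
in $M$ lifting a basis of $M/\varphi M$. For $s\ge0$, let $c_s$ be the
least integer $c\ge0$ such that
\[
 p^c\bigwedge_{t\in I}V^{-s}f_t\in\wedge^{|I|}M
 \qquad\text{for all }I\subseteq\{1,\dots,d\},
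\]
and let $\ell_s$ be the length of the $W$-submodule of $M/V^sM$
generated by the frame.
\end{definition}

The vectors $V^{-s}f_t$ lie in a lattice containing $M$ with colength
$\ell_s$, so $c_s\le\ell_s$. For the union of frames of two modules,
$c_s$ is at most the sum of the two values.

\begin{proposition}\label{prop:frame}
Let $r\ge0$. If $M$ has a frame with $c_s<(r+1)(s+1)$ for all $s\ge0$,
then $r(A)\le r$.
\end{proposition}

\begin{proof}
Complete the frame to a basis of $M$ by vectors of $\varphi(M)$. Let
$\omega\in H=\wedge^nM$ be a monomial in this basis with $m$ factors
from the frame. By Theorem~\ref{thm:criterion} it suffices to show that
$p^{i+r}\omega\in\varphi(H)+p^iP^iH$ for all $i$. Since
$pM\subseteq\varphi(M)$, we have $p^m\omega\in\varphi(H)$, which settles
the case $m\le i+r$. Otherwise use $\varphi^s=p^sV^{-s}$ on the factors
from the frame. This gives $\varphi^s(p^r\omega)\in p^{r+ms-c_s}H$, and
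\[
 r+ms-c_s\ \ge\ r+(i+r+1)s-(r+1)(s+1)+1\ =\ is .
\]
Thus $p^r\omega\in P^iH$.
\end{proof}

For coprime $c,d\ge0$ with sum $h$, let $M_{c,d}$ have basis
$x_0,\dots,x_{h-1}$, with
\[
 x_{t+h}=px_t,\qquad\varphi(x_t)=x_{t+d},\qquad Vx_t=x_{t+c}.
\]
It is isoclinic of slope $d/h$. A $p$-divisible group is \emph{minimal}
if its Dieudonn\'e module is a direct sum of such modules. Every isogeny
class contains a minimal group \cite{Oort05}.

\begin{theorem}\label{thm:upper}
If $A$ is not ordinary, then $r(A)\le\delta(A)-1$. If $A[p^\infty]$ is
minimal, then $r(A)=\lfloor v(A)\rfloor$.
\end{theorem}

\begin{proof}
Extend a frame of $M'=M_{\ge1/2}$ to a frame of $M$. This requires
$\sum_{\lambda_l<1/2}\lambda_l$ further vectors, each of which generates
a module of length at most $s$ in $M/V^sM$. Hence
\[
 \ell_s\ \le\ \ell(M'/V^sM')+s\sum_{\lambda_l<1/2}\lambda_l
 \ =\ s\,\delta(A).
\]
If $A$ is not ordinary then $\delta(A)\ge1$, and
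Proposition~\ref{prop:frame} applies with $r=\delta(A)-1$.

On $M_{c,d}$ take the frame $x_0,\dots,x_{d-1}$. Then $\ell_s$ counts
the integers in $[0,sc)$ whose residue modulo $h$ lies in $[0,d)$. The
number of such integers in $[0,T)$ exceeds $dT/h$ by a periodic function
of $T$ whose maximum, reached at $T=d$, is $cd/h$. So
$\ell_s\le(s+1)cd/h$. The number $cd/h$ is the sum of
$\lambda(1-\lambda)$ over the slopes of $M_{c,d}$. If $M$ is minimal,
adding over its summands gives $c_s\le(s+1)v(A)$.
Proposition~\ref{prop:frame} now gives $r(A)\le\lfloor v(A)\rfloor$, and
Theorem~\ref{thm:lower} gives equality.
\end{proof}

\begin{example}\label{ex:nine}
Let $A$ be a supersingular abelian variety of dimension $9$ with
$M=C(w)$, where $w$ consists of nine letters $1$ followed by nine
letters $0$. The orbit of $e_0\wedge\dots\wedge e_8$ spans a direct
summand $C=C(9,8,\dots,1,0,1,\dots,8)$ of $\wedge^9M$. Call its basis
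$e'_0,\dots,e'_{17}$. We have $\varphi_4^{11}(e'_1)=p^{-5}e'_{12}$, so
the $e'_1$-coordinate of every element of $\varphi(C)+p^4P^4C$ is
divisible by $p^9$. This lattice does not contain $p^8C$, so $r(A)\ge5$.
The superspecial member of the same isogeny class has $r=4$.
\end{example}

\subsection{Degeneration at $E_2$}

\begin{theorem}\label{thm:E2}
One has $r(A)=0$ if and only if $v(A)<1$, and $r(A)\le1$ if and only if
$v(A)<2$.
\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{thm:lower}. For sufficiency we list the Newton
polygons. A simple factor of slope $1/2$ contributes $1/2$ to $v$ and
$1$ to $\delta$. A dual pair of simple factors of slopes $d/h$ and
$1-d/h$, with $0<d<h/2$, contributes $2d(1-d/h)>d$ to $v$ and $2d$ to
$\delta$. So $v<1$ implies $\delta\le1$. Likewise $v<2$ implies
$\delta\le2$, with two exceptions. In them, the simple factors of slope
other than $0$ and $1$ have slopes
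\[
 \tfrac12,\ \tfrac12,\ \tfrac12\qquad\text{or}\qquad
 \tfrac13,\ \tfrac12,\ \tfrac23 .
\]
Theorem~\ref{thm:upper} handles everything except these two cases. The
parts of slope $0$ and $1$ split off and have $c_s=0$. We discard them,
and must find a frame of the remaining module, still called $M$, with
$c_s\le2s+1$.

In the first case any frame will do. It has three elements, and subsets
with $|I|\le2$ require at most the factor $p^{2s}$. The crystal
$\wedge^3M$ has Newton slope $3/2$ and exactly one Hodge slope $0$. By
\eqref{eq:katz} with $\lambda=1$, the map $\varphi^s$ is divisible by
$p^{s-1}$ on it. So the factor $p^{2s+1}$ suffices for $|I|=3$.

In the second case put $M_1=M_{\ge2/3}$ and $M_2=M_{\ge1/2}$. By the
classification of one-dimensional formal groups, $M_1\cong M_{1,2}$ and
$M_2/M_1\cong M_{1,1}$. Choose a frame with $f_2\in M_2$, $f_3=x_0$ and
$f_4=x_1$. We show that $\ell_s\le2s+1$.

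If $\varphi^s$ is divisible by $p^e$ on a Dieudonn\'e module, then
$p^{s-e}$ kills its quotient by $V^s$. Apply \eqref{eq:katz} to $M$ with
$(c,\lambda)=(4,1/3)$ and to $M_2$ with $(c,\lambda)=(2,1/2)$. In
$M/V^sM$, the submodules generated by $f_1$, by $f_2$, and by $f_3,f_4$
then have lengths at most
\[
 \min\bigl(s,\lfloor(2s+4)/3\rfloor\bigr),\qquad
 \lfloor s/2\rfloor+1,\qquad\lceil2s/3\rceil .
\]
The sum is at most $11s/6+3$, which is less than $2s+2$ for $s\ge7$. For
$s=1,\dots,6$ the sums are $3,6,7,10,11,13$. It remains to save one unit
of length at $s=2$ and at $s=4$.

For $s=2$, the equality $pM_{1,1}=V^2M_{1,1}$ gives $pf_2\in M_1+V^2M$,
and $M_1=Wf_3+Wf_4+V^2M_1$. So $f_2$ adds at most $1$ to the length.

For $s=4$, we claim that $p^3f_1\in Wf_3+V^4M$, so that $f_1$ adds at
most $3$. As $p^3f_1=V^3\varphi^3(f_1)$, we may assume
$\varphi^3(f_1)\notin VM$. The operator $\varphi$ is nilpotent on the
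four-dimensional space $M/VM$, so its kernel is then the line spanned by
$\varphi^3(f_1)$. The class of $f_3$ is nonzero and lies in this kernel.
Hence $\varphi^3(f_1)\in Wf_3+VM$. Applying $V^3$ proves the claim,
since $V^3f_3=pf_3$.
\end{proof}

\section{Fermat hypersurfaces and the possible differentials}

\begin{lemma}\label{lem:fermat}
For every $n\ge2$ there is a smooth Fermat hypersurface $Y$ of dimension
$n$ such that $H^n_{\crys}(Y/W)$ has a cyclic direct summand with Newton
slope less than $1$ and largest Hodge slope $n$.
\end{lemma}

\begin{proof}
Let $Y$ have degree $m$ prime to $p$. We recall the decomposition of its
cohomology under $\mu_m^{n+2}$ (see \cite[\S3]{Ogus}). Let
$\alpha\in(\frac1m\mathbb Z/\mathbb Z)^{n+2}$ have nonzero entries with
sum zero. It indexes an eigenspace $H_\alpha$ of rank one and Hodge
level $|\alpha|=\sum_l\langle\alpha_l\rangle-1$, where $\langle\ \rangle$
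is the fractional part. By Mazur's theorem
\cite[Theorem~8.26]{BO}, $\varphi(H_\alpha)=p^{|\alpha|}H_{p\alpha}$.
The orbit of $\alpha$ thus gives a cyclic summand with letters
$|p^u\alpha|\in[0,n]$.

Choose $t$ with $p^t>n+1$, and put
\[
 f=2nt,\qquad m=p^f-1,\qquad\beta=\frac{p^t-1}{m},\qquad
 \alpha=\bigl(\beta,\dots,\beta,-(n+1)\beta\bigr).
\]
Since $0<\beta<p^{t-f}<1/(n+1)$, the entries are nonzero, and
$|p^u\alpha|=\lfloor(n+1)\langle p^u\beta\rangle\rfloor$. For
$0\le u\le f-2t$ we have $p^u\beta<p^{-t}$, so the letter is $0$. For
$u=f-t$ we have $1-p^{-t}<p^u\beta<1$, so the letter is $n$. The average
of the letters is less than $2tn/f=1$.
\end{proof}

\begin{theorem}\label{thm:range}
Let $r\ge1$. If $d_r\colon E_r^{a,b}\to E_r^{a+r,b-r+1}$ is nonzero on a
smooth proper variety of dimension $N$, then $0\le a\le N-r-1$ and
$r+1\le b\le N$. Conversely, in this range it is nonzero on
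$Y\times E^{N-r-1}$, where $Y$ is the hypersurface of
Lemma~\ref{lem:fermat} of dimension $r+1$ and $E$ is an ordinary
elliptic curve.
\end{theorem}

\begin{proof}
The restriction follows from known results. Write $T^{i,j}$ for the
dimension of the domino of $d_1\colon E_1^{i,j}\to E_1^{i+1,j}$. By the
survival of the core, all boundaries in $E_1^{i+1,j}$ lie in this domino
(see \cite[II.3]{IR83} and \cite[Proposition~III.1.1]{Eke85}). Ekedahl's
duality $T^{i,j}=T^{N-i-2,N-j+2}$ \cite[IV.3.5]{Eke84} shows that the
domino vanishes unless $i\le N-2$ and $j\ge2$. Take
$(i,j)=(a+r-1,b-r+1)$. The remaining inequalities $a\ge0$ and $b\le N$
hold because the source is nonzero.

For the converse, $X=Y\times E^{N-r-1}$ is Mazur--Ogus. Both $a$ and
$b'=b-r-1$ lie in $[0,N-r-1]$, so $H^{a+b'}_{\crys}(E^{N-r-1}/W)$ has a
direct summand of rank one and slope $a$. Tensoring with the summand of
Lemma~\ref{lem:fermat} gives a direct summand $C$ of
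$H^{a+b}_{\crys}(X/W)$. Its Newton slope is less than $a+1$, its Hodge
slopes are at least $a$, and the largest of them is $c+1$, where
$c=a+r$.

By Proposition~\ref{prop:orbits} and Lemma~\ref{lem:lowslopes}, we have
$Q_a(C)=Q_{c+1}(C)=0$, while $Q_c(C)\to Q_{a+1}(C)$ is nonzero. The
system $Q_\bullet(C)$ is a direct summand of $K_\bullet$ by
Proposition~\ref{prop:comparison}. An element of $Q_c(C)$ with nonzero
image in $Q_{a+1}(C)$ therefore lies in $K_{c,a}$ and not in
$K_{c,a+1}+\im K_{c+1}$. Lemma~\ref{lem:ss}(i) gives $d^{a\to c}\ne0$.
\end{proof}

\section{The Harder--Narasimhan filtration of a crystal}

\subsection{Energy}\label{subsec:energy}

We use the terminology of \cite{ZhaHN}. The lattices $\cN^iH$ of a
crystal form a coherent $F$-gauge $\cN(H)$, with $t$ the inclusion,
$u=p$, and gluing induced by the $\varphi_i$. For a coherent torsion
$F$-gauge $T$ and $\mu>0$, put
\[
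 \deg T:=\ell(T^{-\infty}),\qquad
 \rk T:=\sum_i\bigl(\ell(T^{-\infty})-\ell(T^i)\bigr),\qquad
 \theta_\mu(T):=\deg T-\mu\rk T .
\]
These functions are additive. Under Ekedahl's equivalence $S$, the first
two are the degree and rank on the side of diagonal complexes
\cite[Proposition~3.16]{ZhaHN}. We need three further facts.
\begin{enumerate}
\item[(a)] If $X$ is Mazur--Ogus and $H=H^n_{\crys}(X/W)$, then
$S(D_n)=\cN(H)/\cN(L)$ for a functorial lattice $L\subseteq H$. The
lattice $L$ is a direct sum of crystals, each with Hodge and Newton
slopes in one interval $[i,i+1]$, $i\in\mathbb Z$. The HN slopes of
$D_n$ are positive \cite[Propositions~5.5 and~5.6]{ZhaHN}.
\item[(b)] If $D$ has positive slopes, $S$ carries its HN filtration to
the HN filtration of $S(D)$ in coherent torsion $F$-gauges
\cite[Theorem~3.15]{ZhaHN}. Thus $\theta_\mu$ is nonnegative on
quotients of $S(F^{\ge\mu}D)$ and negative on nonzero subobjects of
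$S(D/F^{\ge\mu}D)$. It is positive on nonzero quotients of
$S(F^{>\mu}D)$ and nonpositive on subobjects of $S(D/F^{>\mu}D)$.
\item[(c)] Stable diagonal dominoes are killed by $p$. Those of slope
$1/q$ are the twists $U_{1/q}\{-c\}$, and the $F$-gauge of this twist
vanishes exactly in the levels $c+1,\dots,c+q$
\cite[Theorem~C, Lemma~4.3 and Proposition~4.11]{ZhaHN}.
\end{enumerate}

For the rest of this section, $H$ denotes a direct summand of
$H^n_{\crys}$ of a Mazur--Ogus variety. We write $D(H)$ and $L$ for the
corresponding summands of the objects in (a). By
Lemma~\ref{lem:summand}, this covers exterior powers of Dieudonn\'e
modules and cyclic crystals with nonnegative letters. Recall that
$\cE=\frac12\sum_la_l^2$.

\begin{lemma}\label{lem:energy}
Let $H''\subseteq H'$ be lattices in $H[1/p]$, with Hodge slopes $a''_l$
and $a'_l$, and put $T=\cN(H')/\cN(H'')$. Then
\[
 \ell(T^i)=\ell(H'/H'')+\sum_l\bigl((i-a''_l)_+-(i-a'_l)_+\bigr).
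\]
Moreover $\deg T=\ell(H'/H'')$ and $\rk T=\cE(H')-\cE(H'')$. If $H'=L$,
then $\rk T\le0$.
\end{lemma}

\begin{proof}
The first formula follows from $\ell(H'/\cN^iH')=\sum_l(i-a'_l)_+$ and
the same identity for $H''$. Sum it over $i\le B$ for large $B$, using
$\sum_{i\le B}(i-a)_+=\frac12(B-a)(B-a+1)$ and $\sum a'_l=\sum a''_l$.
This gives the rank. For $L$, equality holds in \eqref{eq:mazur} at
every integer $i$, since $x\mapsto(i-x)_+$ is affine on each of the
intervals in (a). So \eqref{eq:mazur} for $H''$ gives the last
assertion.
\end{proof}

\begin{theorem}[The variational principle]\label{thm:energy}
For $\mu>0$, the function
\[
 J_\mu(H'):=\ell(H/H')+\mu\,\cE(H')
\]
on lattices $H'\subseteq H$ has a largest minimizer $H^{\ge\mu}$ and a
smallest minimizer $H^{>\mu}$. Both contain $L$, and
\[
 S\bigl(F^{\ge\mu}D(H)\bigr)=\cN(H^{\ge\mu})/\cN(L),\qquad
 S\bigl(F^{>\mu}D(H)\bigr)=\cN(H^{>\mu})/\cN(L).
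\]
\end{theorem}

\begin{proof}
We minimize $\theta_\mu(\cN(H)/G)$ over all coherent sub-$F$-gauges $G$
with torsion quotient. Put $H'=G^{-\infty}$. If $x\in G^i$, then $x$ and
$\varphi_i(x)$ lie in $H'$, so $G\subseteq\cN(H')$. The quotient
$\cN(H')/G$ has zero limit, so its $\theta_\mu$ is $\mu$ times its total
length. With Lemma~\ref{lem:energy} we obtain
\begin{equation}\label{eq:theta}
 \theta_\mu\bigl(\cN(H)/G\bigr)\ \ge\ J_\mu(H')-J_\mu(H),
\end{equation}
with equality exactly when $G=\cN(H')$. The minimizers $G$ are therefore
the $\cN(H')$ for which $H'$ minimizes $J_\mu$.

The same argument for $L$, together with the last assertion of
Lemma~\ref{lem:energy}, shows that $\theta_\mu$ is positive on every
nonzero torsion quotient of $\cN(L)$. Now $(G+\cN(L))/G$ is a torsion
quotient of $\cN(L)$. So if $G$ does not contain $\cN(L)$, replacing it
by $G+\cN(L)$ strictly decreases $\theta_\mu(\cN(H)/G)$.

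By additivity, it remains to maximize $\theta_\mu(B)$ over subobjects
$B\subseteq S(D(H))$. Let $B_0$ be $S(F^{\ge\mu}D(H))$ or
$S(F^{>\mu}D(H))$. Then
\[
 \theta_\mu(B)-\theta_\mu(B_0)
 =\theta_\mu\bigl((B+B_0)/B_0\bigr)
 -\theta_\mu\bigl(B_0/(B\cap B_0)\bigr).
\]
By (b) this is nonpositive. Equality forces $B\subseteq B_0$ in the
first case and $B\supseteq B_0$ in the second.
\end{proof}

\subsection{The least slope}

Let $\mu_{\min}(H)$ be the least HN slope of $D(H)$, with the value
$\infty$ if $D(H)=0$. By Theorem~\ref{thm:energy}, $H$ minimizes $J_\mu$
exactly when $\mu\le\mu_{\min}(H)$.

\begin{lemma}\label{lem:modp}
The number $\mu_{\min}(H)$ depends only on the $F$-gauge $\cN(H)/p$.
\end{lemma}

\begin{proof}
If $\mu\le\mu_{\min}(H)$, then $\theta_\mu$ is nonnegative on all
torsion quotients of $\cN(H)$, by \eqref{eq:theta}. If
$\mu>\mu_{\min}(H)$, it is negative on a stable quotient of the last HN
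factor, and this quotient is killed by $p$. So $\mu>\mu_{\min}(H)$
exactly when $\cN(H)/p$ has a quotient with $\theta_\mu<0$.
\end{proof}

\begin{proposition}\label{prop:cyclic}
Let $H=C(w)$ with nonnegative letters. The lattices $H^{\ge\mu}$ and
$H^{>\mu}$ have the form $H_x=\bigoplus_up^{x_u}We_u$, and
\[
 \frac1{\mu_{\min}(H)}
 =\max_{u,\ s\ge1}\frac{(w_u-w_{u+s}-1)_+}{s}.
\]
\end{proposition}

\begin{proof}
Let $w$ have length $m$. The group $\mathbb F_{p^m}^\times$ acts on $H$
by $e_u\mapsto[\zeta^{p^u}]e_u$. Its order is prime to $p$ and these
characters are distinct. The two lattices are invariant, so they have
the stated form, with $x_u\ge0$.

The Hodge slopes of $H_x$ are the $w_u+x_u-x_{u+1}$. With
$y_u=x_{u+1}-x_u\in\mathbb Z$ we get
\[
 \cE(H)-\cE(H_x)=\sum_u\bigl(w_uy_u-\tfrac12y_u^2\bigr)
 \ \le\ \sum_u\bigl(w_uy_u-\tfrac12|y_u|\bigr).
\]
Write $x$ as the sum of the indicator functions of the connected
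components of the sets $\{x\ge t\}$, $t\ge1$, on the circle
$\mathbb Z/m$. Both $\ell(H/H_x)$ and the right side are additive for
this decomposition. A proper arc $\{u+1,\dots,u+s\}$ contributes $s$ to
the first and $w_u-w_{u+s}-1$ to the second, and the whole circle
contributes $m$ and $0$. For a single arc the inequality is an equality.
So $H$ minimizes $J_\mu$ exactly when $\mu(w_u-w_{u+s}-1)\le s$ for all
$u$ and all $1\le s<m$. By periodicity, larger $s$ impose no further
condition.
\end{proof}

For an abelian variety, let $\mu_{\min}(A)$ be the least of the numbers
$\mu_{\min}(\wedge^nM)$, where $M=H^1_{\crys}(A/W)$. Its $a$-number is
$a(A)=\dim_kM/(\varphi M+VM)$.

\begin{theorem}\label{thm:anumber}
\begin{enumerate}
\item[(i)] If $A$ is not ordinary, then
$a(A)=1+\lfloor1/\mu_{\min}(A)\rfloor$.
\item[(ii)] Every positive rational number is an HN slope of a diagonal
domino of an abelian variety.
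\end{enumerate}
\end{theorem}

\begin{proof}
For (i), we use Kraft's classification \cite{Kraft}. It gives a direct
sum $M'$ of cyclic crystals with letters in $\{0,1\}$ such that
$M/p\cong M'/p$, compatibly with $\varphi$ and $V$. The levels of
$\cN(M)$ are $M$ for $i\le0$ and $p^{i-1}VM\cong M$ for $i\ge1$. Under
these identifications the maps between levels $0$ and $1$ are $\varphi$
and $V$, all other maps are $1$ or $p$, and the gluing is the identity.
Hence $\cN(M)/p\cong\cN(M')/p$. A basis adapted to the Hodge slopes
shows that $\cN(M)$ is free over $W[u,t]/(ut-p)$ and that
$\cN(\wedge^nM)=\wedge^n\cN(M)$. By Lemma~\ref{lem:modp} we may replace
$M$ by $M'$.

There is now a basis $(e_b)_{b\in B}$, a permutation $\pi$ of $B$, and a
subset $\Sigma\subseteq B$, such that $\varphi(e_b)$ is $pe_{\pi b}$ for
$b\in\Sigma$ and $e_{\pi b}$ otherwise. The exterior algebra is a sum of
cyclic crystals with words $u\mapsto|\pi^uI\cap\Sigma|$, for
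$I\subseteq B$. The largest value of $|I\cap\Sigma|-|\pi^sI\cap\Sigma|$
is
\[
 \alpha_s:=\#\{b\in\Sigma:\pi^sb\notin\Sigma\}.
\]
Proposition~\ref{prop:cyclic} gives
$1/\mu_{\min}(A)=\max_{s\ge1}(\alpha_s-1)_+/s$. The space
$M/(\varphi M+VM)$ has as a basis the $e_{\pi b}$ with $b\in\Sigma$ and
$\pi b\notin\Sigma$, so $\alpha_1=a(A)\ge1$. An element counted by
$\alpha_s$ leaves $\Sigma$ at one of $s$ steps, so
$\alpha_s\le s\alpha_1$. Thus $a(A)-1\le1/\mu_{\min}(A)<a(A)$.

For (ii), let $d,q\ge1$, and consider the word of length $d+1$ given by
\[
 w_0=q+1,\qquad w_u=\lceil q-uq/d\rceil\quad(1\le u\le d).
\]
For $0\le u<u'\le d$ we have $w_u-w_{u'}-1\le(u'-u)q/d$, with equality
at $(u,u')=(0,d)$. The word is nonincreasing on $[0,d]$, so the other
pairs with $s\le d$ contribute zero in Proposition~\ref{prop:cyclic}.
Hence $\mu_{\min}(C(w))=d/q$. Conclude by Lemma~\ref{lem:summand}.
\end{proof}

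\section{Superspecial abelian varieties}

Let $E$ be a supersingular elliptic curve. Then
$H^1_{\crys}(E^g/W)=C(0,1)^{\oplus g}$ is minimal, so
$r(E^g)=\lfloor g/2\rfloor$. Fix $n$ and put
$m_a=\binom ga\binom g{n-a}$. As in \cite[Proposition~5.8]{ZhaHN}, the
monomial basis gives
\[
 H^n_{\crys}(E^g/W)=H_0\oplus\bigoplus_{0\le a<n/2}C(a,n-a)^{\oplus m_a},
\]
where all Hodge slopes of $H_0$ equal $n/2$. The summand $H_0$
contributes neither differentials nor dominoes.

\begin{theorem}\label{thm:superspecial}
\begin{enumerate}
\item[(i)] Let $0\le i<j$. On $E^g$, the images of the differentials
leaving total degree $n$, from the columns $<i$ to the columns $\ge j$,
have total length
\[
 \sum_{0\le a<n/2}m_a\sum_{s\ge1}
 \bigl(\min(i-a,\,n-a-i)-s(j-i)\bigr)_+ .
\]
\item[(ii)] The HN factors of $D_n$ are the nonzero objects among
\[
 U_{1/(n-1-2c)}\{-c\}^{\oplus(m_0+\dots+m_c)},\qquad0\le c\le n/2-1 .
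\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C=C(a,b)$ with $a<b=n-a$. For (i) we may assume $a<i<b$, since
otherwise $Q_i(C)=0$. Put $\tau=\min(i-a,b-i)$. Then
\[
 \cN^iC=\langle p^{i-a}e_0,e_1\rangle,\qquad
 \varphi_i(\cN^iC)=\langle p^{b-i}e_0,e_1\rangle,
\]
and the larger of these lattices is
$\Lambda=\langle p^\tau e_0,e_1\rangle$. We claim that the image of
$\partial$ is $\prod_s\Lambda$. It is clearly contained in this product.
If $\Lambda=\cN^iC$, then $\Lambda$ is stable under $\varphi_i$, and we
solve $\partial x=\eta$ recursively from $x_0=0$. Otherwise
$\varphi_i^{-1}$ maps $\Lambda$ onto $\cN^iC\subset\Lambda$ and is
topologically nilpotent, and
$x_{s-1}=-\sum_{m\ge0}\varphi_i^{-m-1}(\eta_{s+m})$ is a solution. Hence
$Q_i(C)=\prod_{s\ge1}W/p^\tau$, and the image of $Q_j(C)$ is
$\prod_sp^{(j-i)s}(W/p^\tau)$. Apply Lemma~\ref{lem:ss}(ii) and
Proposition~\ref{prop:comparison}.

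For (ii), Proposition~\ref{prop:cyclic} reduces us to the lattices
$\langle p^{x_0}e_0,p^{x_1}e_1\rangle$. If both exponents are positive,
lowering both by one decreases $J_\mu$. If $x_0=0<x_1$, the lattice has
greater energy than $C$. So only the lattices
$C_t=\langle p^te_0,e_1\rangle\cong C(a+t,b-t)$ remain, and
\[
 J_\mu(C_{t+1})-J_\mu(C_t)=1-\mu q,\qquad q=n-1-2c,\quad c=a+t .
\]
By Theorem~\ref{thm:energy}, the HN factors of $D(C)$ have $F$-gauges
$\cN(C_t)/\cN(C_{t+1})$, for the $t\ge0$ with $q\ge1$. Such a factor is
semistable of degree $1$ and rank $q$, hence stable. By
Lemma~\ref{lem:energy} its levels vanish exactly for $c<i\le c+q$, so it
is $U_{1/q}\{-c\}$. Summing over $a\le c$ gives the multiplicity.
\end{proof}

For $g=n=4$, part (ii) returns the factors $U_1\{-1\}^{\oplus17}$ and
$U_{1/3}$ found in \cite[Theorem~5.10]{ZhaHN}. Part (i) shows that $E^4$
has exactly one nonzero higher differential, namely
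$d_2\colon E_2^{1,3}\to E_2^{3,2}$, and that its image has length one.

\end{document}
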